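\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\crv}{\operatorname{crv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Cylinder coverings and the plank problem for the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le k<d$ we consider the constant
$$
\gamma(d,k)=\inf\sum_i \frac{\vol_{d-k}(B_i)}{\vol_{d-k}(B_2^{d-k})},
$$
the infimum being taken over the finite coverings of the Euclidean ball $B_2^d$ by cylinders $B_i+H_i$, with $H_i$ a $k$-dimensional subspace and $B_i\subset H_i^\perp$. It is known to equal $1$ for $k=1$, $2$ and $d-1$. We prove that, for every fixed $k\ge3$, its order of magnitude is $d^{1-k/2}$. We find its exact value when $k=4$ and $4$ divides $d$, and when $(d,k)=(16,8)$.

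As an application, we decide whether the plank inequality $\gamma(d,k)\ge1$ holds in every case except $k=d-2\ge3$, which remains open.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities for coverings of a convex body by cylinders go back to Tarski's plank problem. Bang \cite{Bang} solved it by showing that the widths of planks covering a convex body add up to at least the minimal width of the body. In the same paper he asked for an affine invariant version, and for an analogue for cylinders in $\R^3$. Ball proved the affine version for symmetric bodies \cite{Ball91}, and later a plank theorem for complex Hilbert spaces \cite{Ball01}. Bezdek and Litvak \cite{BL09,BL16} placed Bang's questions in a common framework, which we now recall (see also the survey \cite{Bez}).

Let $1\le k<d$. A \emph{$k$-codimensional cylinder} in $\R^d$ is a set $C=B+H$, where the \emph{axis} $H$ is a linear subspace of dimension $k$ and the \emph{base} $B$ is a compact convex subset of $H^\perp$. Planks correspond to $k=d-1$. The \emph{cross-sectional volume} of $C$ with respect to a convex body $K$ is the affine invariant
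$$
\crv_K(C)=\frac{\vol_{d-k}(B)}{\vol_{d-k}(P_{H^\perp}K)} .
$$
The cylinder covering problem asks how small $\sum_i\crv_K(C_i)$ can be when the cylinders $C_i$ cover $K$. We deal with the Euclidean unit ball $B_2^d$ or, equivalently, with ellipsoids, and we set
$$
\gamma(d,k)=\inf\Big\{\sum_{i=1}^n\crv_{B_2^d}(C_i):\ B_2^d\subset\bigcup_{i=1}^nC_i\Big\},
$$
where $n$ is arbitrary and all the $C_i$ are $k$-codimensional. A single cylinder shows that $\gamma(d,k)\le1$.

Bang's theorem gives $\gamma(d,d-1)=1$. Bezdek and Litvak \cite{BL09} proved that $\gamma(d,1)=1$, and that the sum is at least $1/\binom dk$ for every convex body. The equality $\gamma(d,2)=1$ is also known (see \cite{AKP,BL16}). On the other hand, Kadets \cite{Kad} showed that the analogue of the plank theorem fails for three-dimensional bases. The natural examples of this failure have bases in mutually orthogonal subspaces, which requires $k\ge d/2$. For $3\le k<d/2$ we know of no earlier upper bound better than $1$.

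Write $\omega_j=\vol_j(B_2^j)$, and let $s_j$ be the surface area of the unit sphere $S^{j-1}$ of $\R^j$. Our results are stated in terms of
\begin{equation}\label{defm}
\mathfrak m(d,k):=\frac{s_d}{s_k\,\omega_{d-k}}
=\frac{\Gamma\left(\frac k2\right)\Gamma\left(\frac{d-k}2+1\right)}{\Gamma\left(\frac d2\right)} .
\end{equation}
For $k\ge2$, a comparison of surface areas gives $\gamma(d,k)\ge\mathfrak m(d,k)$. This argument ignores all overlaps between the cylinders. Nevertheless, we show in Theorem~\ref{main} that it loses only a factor independent of the dimension:
$$
\mathfrak m(d,k)\le\gamma(d,k)\le A_k\,\mathfrak m(d,k).
$$
Hence $\gamma(d,k)$ has order $d^{1-k/2}$ for every fixed $k\ge2$ (Corollary~\ref{order}). The coverings are built from the action of an orthogonal group which contains a great sphere of dimension $k-1$, and whose size does not depend on $d$.

In some cases nothing is lost at all. Theorem~\ref{exact} gives
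$$
\gamma(d,4)=\frac2{d-2}\quad(d=8,12,16,\dots),\qquad \gamma(16,8)=\frac1{35},
$$
and determines $\gamma(d,3)$ asymptotically within a factor $4/\pi$. When $k$ grows with $d$, Proposition~\ref{random} determines $\gamma(d,k)$ within a factor of order $d\log d$.

\medskip

Finally, we return to the plank inequality $\sum_i\crv_{B_2^d}(C_i)\ge1$. In Theorem~\ref{plank} we show that it is false whenever $3\le k\le d-3$, and that the largest value of $\gamma(d,k)$ in this range has order $d^{-1/2}$. The one case that we do not settle is that of planar bases, $k=d-2\ge3$.

\section{Cylinder coverings: the results}

\subsection{Cylinders of fixed codimension}

The purpose of this subsection is to prove the following estimate.

\begin{theorem}\label{main}
For every $k\ge2$ there is a constant $A_k$ such that, for all $d>k$,
$$
\mathfrak m(d,k)\le\gamma(d,k)\le A_k\,\mathfrak m(d,k).
$$
\end{theorem}

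For fixed $k$, Stirling's formula applied to \eqref{defm} gives
\begin{equation}\label{stirling}
\mathfrak m(d,k)=\big(\Gamma(k/2)+o(1)\big)\,(d/2)^{1-k/2}\qquad(d\to\infty).
\end{equation}

\begin{corollary}\label{order}
For every $k\ge2$ there are constants $a_k,b_k>0$ such that
$$
a_k\,d^{1-k/2}\le\gamma(d,k)\le b_k\,d^{1-k/2}\qquad\text{for all } d>k.
$$
\end{corollary}

The shape of the bases is immaterial here. The lower bound holds for arbitrary measurable bases, while the main construction only uses \emph{tubes}
$$
T(H,\rho)=\{x\in\R^d:\dist(x,H)\le\rho\},\qquad\dim H=k.
$$
The base of such a tube has volume $\omega_{d-k}\rho^{d-k}$. Since tubes are convex and contain the origin, a family of tubes that covers $S^{d-1}$ also covers $B_2^d$.

We denote by $\sigma$ the (non-normalized) surface measure on $S^{d-1}$. The first lemma is the classical computation of Archimedes that lies behind the equality $\gamma(d,2)=1$. We claim no novelty for it.

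\begin{lemma}\label{archimedes}
Let $k\ge2$. Every $k$-codimensional cylinder $C=B+H$ satisfies
\begin{equation}\label{area}
\sigma(C\cap S^{d-1})=s_k\int_{B\cap B_2^d}(1-|y|^2)^{(k-2)/2}\,dy .
\end{equation}
Consequently, $\gamma(d,k)\ge\mathfrak m(d,k)$.
\end{lemma}

\begin{proof}
Write the points of the sphere as $y+\sqrt{1-|y|^2}\,u$, with $y\in H^\perp$ and $u$ a unit vector of $H$. In these coordinates $d\sigma=(1-|y|^2)^{(k-2)/2}\,dy\,du$, which gives \eqref{area}. The integrand is at most $1$, so every covering satisfies $s_d\le s_k\sum_i\vol_{d-k}(B_i)$.
\end{proof}

The next lemma allows us to work in convenient dimensions.

\begin{lemma}\label{monotone}
For $1\le k<d$ we have
$$
\gamma(d+1,k)\le\gamma(d,k)\qquad\text{and}\qquad\gamma(d+1,k+1)\le\gamma(d,k).
$$
\end{lemma}

\begin{proof}
Let the cylinders $C_i=B_i+H_i$ cover $B_2^d$, and put $V=\sum_i\vol_{d-k}(B_i)$. The cylinders $C_i\times\R$ cover $B_2^{d+1}$ and have the same bases. This proves the second inequality.

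For the first one, divide $[-1,1]$ into closed intervals $I_j$ and let $r_j=\max_{t\in I_j}\sqrt{1-t^2}$. The sets $(r_jC_i)\times I_j$ are $k$-codimensional cylinders that cover $B_2^{d+1}$. Their bases have total volume $V\sum_jr_j^{d-k}|I_j|$. As the mesh of the partition goes to zero, this tends to
$$
V\int_{-1}^1(1-t^2)^{(d-k)/2}\,dt=\frac{V}{\omega_{d-k}}\,\omega_{d+1-k}.\qedhere
$$
\end{proof}

We also need the standard fact that the volume of a Riemannian manifold coincides with its spherical Hausdorff measure (see \cite{Fed}).

\begin{lemma}\label{vitali}
Let $Q$ be a $p$-dimensional Riemannian manifold of finite volume, not necessarily complete, and let $\delta>0$. Then $Q$ is covered by countably many open balls whose radii $\varepsilon_i\le1$ satisfy
$$
\sum_i\omega_p\,\varepsilon_i^p\le\vol(Q)+\delta .
$$
\end{lemma}

\begin{proof}
Fix $\lambda>1$. Around each point, every closed ball of sufficiently small radius $\varepsilon$ is compact and has volume at least $\omega_p\varepsilon^p/\lambda$. By Vitali's covering theorem, a countable disjoint family of such balls, with radii less than $1/2$, covers almost all of $Q$. Enlarge their radii by the factor $\lambda$. The resulting open balls contribute at most $\lambda^{p+1}\vol(Q)$ to the sum. The remaining null set can be covered, chart by chart, by balls with an arbitrarily small contribution. Now take $\lambda$ close to $1$.
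\end{proof}

\bigskip

We now describe the group. Fix $k\ge2$ and set
$$
D=2^{k-1},\qquad G=O(D),\qquad N=\dim G=\tfrac12D(D-1),\qquad r=N-k+1 .
$$
Until the end of this subsection, $c_1,c_2,c_3$ denote constants that depend only on $k$.

We use the classical matrices of Hurwitz and Radon. The real Clifford algebra with $k-1$ anticommuting generators of square $-1$ has dimension $D$. In its basis of monomials, left multiplication by the $i$th generator is a signed permutation matrix $J_i$ with $J_i^2=-I$. Thus $J_1,\dots,J_{k-1}$ are orthogonal, skew-symmetric and anticommuting. Every element $A=a_0I+\sum_ia_iJ_i$ of the $k$-dimensional space
$$
\mathcal A=\operatorname{span}\{I,J_1,\dots,J_{k-1}\}
$$
therefore satisfies
\begin{equation}\label{hurwitz}
A^TA=(a_0^2+\dots+a_{k-1}^2)\,I .
\end{equation}
In particular, $S=\mathcal A\cap G$ is a round sphere of dimension $k-1$. It is a submanifold of $G$ and contains $I$. The following lemma covers $G$ by thin neighborhoods of translates of $S$.

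\begin{lemma}\label{net}
For every $0<\eta\le1$ there is a set $\mathcal N\subset G$ with at most $c_1\eta^{-r}$ elements such that every $g\in G$ can be written as
$$
g=hAt,\qquad h\in\mathcal N,\quad A\in S,\quad t\in G,\quad\|t-I\|_{\op}\le\eta .
$$
\end{lemma}

\begin{proof}
In the space of skew-symmetric matrices choose a complement of the tangent space of $S$ at $I$. It has dimension $r$. Let $W$ be its unit ball for the operator norm. The map $(K,A)\mapsto e^KA$ from $W\times S$ to $G$ has invertible differential at $(0,I)$, so its image contains a neighborhood $U$ of $I$. By compactness, finitely many translates $g_1U,\dots,g_nU$ cover $G$, with $n$ depending only on $k$.

Let $\{K_l\}$ be an $\eta$-net of $W$ with at most $(3/\eta)^r$ elements, and put $\mathcal N=\{g_je^{K_l}\}$. Given $g=g_je^KA$, choose $l$ with $\|K-K_l\|_{\op}\le\eta$. Then $g=g_je^{K_l}At$ with $t=A^{-1}e^{-K_l}e^KA$. Since $K$ and $K_l$ are skew-symmetric,
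$$
\|t-I\|_{\op}=\|e^K-e^{K_l}\|_{\op}\le\|K-K_l\|_{\op}\le\eta.\qedhere
$$
\end{proof}

Suppose now that $d=Dq$, and identify $\R^d$ with the space of $D\times q$ matrices, endowed with the Hilbert--Schmidt norm $|\cdot|$. The group $G$ acts isometrically on this space by left multiplication. Put
$$
p=d-1-N,\qquad\text{so that}\qquad p+r=d-k .
$$
We assume that $q$ is so large that $q\ge D$ and $p\ge d/2$. The number $p$ is the dimension of the orbit space $S^{d-1}/G$. For $X\in S^{d-1}$ consider the neighborhood of its orbit
$$
O(X,\varepsilon)=\{Y\in S^{d-1}:\dist(Y,GX)<\varepsilon\}.
$$
The main step is to cover this set at a cost comparable to the volume of a $p$-dimensional ball of radius $\varepsilon$, uniformly in $d$.

\begin{lemma}\label{orbit}
For every $X\in S^{d-1}$ and $0<\varepsilon\le1$, the set $O(X,\varepsilon)$ can be covered by finitely many tubes whose bases have total volume at most $c_2\,\omega_p\,\varepsilon^p$.
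\end{lemma}

\begin{proof}
By \eqref{hurwitz}, $H=\mathcal AX$ is a $k$-dimensional subspace of $\R^d$. Set
$$
\eta=\frac{\varepsilon}{\sqrt d},\qquad\rho=\varepsilon\sqrt{1+\frac2d},
$$
and let $\mathcal N$ be given by Lemma~\ref{net}. We claim that the tubes $T(hH,\rho)$, $h\in\mathcal N$, cover $O(X,\varepsilon)$.

Let $Y\in O(X,\varepsilon)$ and let $gX$ be a point of the orbit nearest to $Y$. Then $Y=g(X+Z)$, where $|Z|<\varepsilon$ and $Z$ is normal to the orbit at $X$. That is,
\begin{equation}\label{normal}
\langle Z,KX\rangle=0\qquad\text{for every skew-symmetric matrix }K .
\end{equation}
Write $g=hAt$ as in Lemma~\ref{net}. Since $hAX\in hH$,
$$
\dist(Y,hH)\le|hAt(X+Z)-hAX|=|Z+(I-t^T)X| .
$$
The symmetric part of $I-t^T$ is $\frac12(I-t)^T(I-t)$, whose operator norm is at most $\eta^2/2$. By \eqref{normal}, only this part contributes to $\langle Z,(I-t^T)X\rangle$. Hence
$$
\dist(Y,hH)^2\le\varepsilon^2+\eta^2+\varepsilon\eta^2\le\varepsilon^2+2\eta^2=\rho^2,
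$$
and the claim follows.

The bases of these tubes have total volume at most
$$
c_1\Big(\frac{\sqrt d}{\varepsilon}\Big)^{r}\omega_{d-k}\,\varepsilon^{d-k}\Big(1+\frac2d\Big)^{(d-k)/2}
\le e\,c_1\,d^{r/2}\,\omega_{p+r}\,\varepsilon^p .
$$
For $j\ge p\ge d/2$ we have
$$
\frac{\omega_{j+1}}{\omega_j}=\int_{-1}^1(1-u^2)^{j/2}\,du\le\int_\R e^{-ju^2/2}\,du\le\sqrt{\frac{4\pi}d}.
$$
So $d^{r/2}\omega_{p+r}\le(4\pi)^{r/2}\omega_p$, and we may take $c_2=e\,c_1(4\pi)^{r/2}$.
\end{proof}

It remains to measure the orbit space.

\begin{lemma}\label{quotient}
If $q$ is large enough in terms of $k$, then $S^{d-1}$ is covered by finitely many sets $O(X_i,\varepsilon_i)$ with $\varepsilon_i\le1$ and
$$
\sum_i\omega_p\,\varepsilon_i^p\le c_3\,s_d .
$$
\end{lemma}

\begin{proof}
Let $M\subset S^{d-1}$ be the set of matrices of rank $D$. It is open and has full measure, and the compact group $G$ acts on it freely and isometrically. Therefore $Q=M/G$ is a $p$-dimensional Riemannian manifold, and the projection $\pi:M\to Q$ is both a principal bundle and a Riemannian submersion. Lifting paths horizontally, we see that the preimage of the open ball with center $\pi(X)$ and radius $\varepsilon$ is contained in $O(X,\varepsilon)$. By the coarea formula,
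\begin{equation}\label{coarea}
\vol(Q)=\int_M\frac{d\sigma(X)}{\vol_N(GX)} .
\end{equation}

Let $\lambda_1,\dots,\lambda_D$ be the eigenvalues of $XX^T$. If a skew-symmetric matrix $K$ has entries $K_{ij}$ in an orthonormal eigenbasis of $XX^T$, then
$$
|KX|^2=\sum_{i<j}(\lambda_i+\lambda_j)K_{ij}^2 .
$$
Let $v$ be the volume of $G$ for the bi-invariant metric $\sum_{i<j}K_{ij}^2$, and put $a=(D-1)/4$. Since $\lambda_i+\lambda_j\ge\sqrt{\lambda_i\lambda_j}$, we obtain
\begin{equation}\label{orbitvolume}
\vol_N(GX)=v\prod_{i<j}(\lambda_i+\lambda_j)^{1/2}\ge v\det(XX^T)^{a}.
\end{equation}

Let $\Xi$ be a $D\times q$ matrix with independent standard Gaussian entries. Then $X=\Xi/|\Xi|$ is uniformly distributed on $S^{d-1}$ and independent of $|\Xi|^2$, which is a $\chi^2_{Dq}$ variable. Moreover, $\det(\Xi\,\Xi^T)$ is distributed as a product of independent variables $\chi^2_q,\chi^2_{q-1},\dots,\chi^2_{q-D+1}$ (see \cite[Theorem 3.2.15]{Mui}). For fixed $b>0$ and $n>2b$,
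$$
\mathbb E\,(\chi_n^2)^{-b}=\frac{\Gamma(n/2-b)}{2^{b}\,\Gamma(n/2)}=(1+o(1))\,n^{-b}\qquad(n\to\infty).
$$
It follows that
$$
\mathbb E\det(XX^T)^{-a}=\frac{\mathbb E\det(\Xi\,\Xi^T)^{-a}}{\mathbb E\,|\Xi|^{-2Da}}\longrightarrow D^{Da}\qquad(q\to\infty).
$$
Together with \eqref{coarea} and \eqref{orbitvolume}, this gives $\vol(Q)\le2D^{Da}s_d/v$ for large $q$. By Lemma~\ref{vitali}, $M$ is covered by countably many sets $O(X_i,\varepsilon_i)$ with $\sum_i\omega_p\varepsilon_i^p\le3D^{Da}s_d/v$.

Suppose now that $X$ has rank less than $D$. Multiplying by an element of $G$ we can make its last row zero. Applying the $QR$ factorization to the other rows, we can also make all entries below the main diagonal zero. The matrices of this form make up a subspace of dimension $d-N-(q-D+1)\le p$. Its unit sphere has dimension less than $p$, so it can be covered by open balls centered on it for which $\sum\omega_p\varepsilon^p$ is as small as we wish. The corresponding orbit neighborhoods cover $S^{d-1}\setminus M$.

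We have obtained an open covering of $S^{d-1}$ that satisfies the required bound with $c_3=4D^{Da}/v$. By compactness, it has a finite subcovering.
\end{proof}

We can now put these pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is contained in Lemma~\ref{archimedes}.

Let $d$ be a sufficiently large multiple of $D$. Apply Lemma~\ref{orbit} to each of the sets given by Lemma~\ref{quotient}. We obtain finitely many tubes that cover $S^{d-1}$, and hence $B_2^d$, and whose bases have total volume at most $c_2c_3s_d$. Therefore
$$
\gamma(d,k)\le\frac{c_2c_3\,s_d}{\omega_{d-k}}=c_2c_3\,s_k\,\mathfrak m(d,k).
$$

For an arbitrary large $d$, let $d'=D\lfloor d/D\rfloor$. Lemma~\ref{monotone} gives $\gamma(d,k)\le\gamma(d',k)$, and $\mathfrak m(d',k)/\mathfrak m(d,k)\to1$ by \eqref{stirling}. For the finitely many remaining values of $d$ we use $\gamma(d,k)\le1$ and enlarge the constant.
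\end{proof}

\subsection{Cylinders of codimension three, four and eight}

The constant $A_k$ arises because the translates of $S$ overlap inside $G$. When the sphere is fibered by parallel great spheres, the overlaps can be made negligible.

\begin{theorem}\label{exact}
Let $d\ge8$ be a multiple of $4$. Then
$$
\gamma(d,4)=\frac2{d-2}\qquad\text{and}\qquad\mathfrak m(d,3)\le\gamma(d,3)\le\frac4\pi\,\mathfrak m(d,3).
$$
In addition, $\gamma(16,8)=\frac1{35}$.
\end{theorem}

By Lemmas~\ref{archimedes} and~\ref{monotone} and by \eqref{stirling}, the restriction on $d$ disappears in the limit.

\begin{corollary}\label{limits}
As $d\to\infty$ we have $\gamma(d,4)=(2+o(1))/d$ and
$$
\sqrt{\frac\pi2}-o(1)\le\sqrt d\;\gamma(d,3)\le\sqrt{\frac8\pi}+o(1).
$$
\end{corollary}

Recall that the Hopf fibrations $S^{4n-1}\to\mathbb HP^{n-1}$ and $S^{15}\to S^8$ are Riemannian submersions of the unit sphere, for suitable metrics on the targets. Their fibers are great spheres of dimensions $3$ and $7$, respectively (see \cite{GWZ}).

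\begin{proof}[Proof of Theorem~\ref{exact}]
Let $\pi:S^{d-1}\to Q$ be one of these fibrations, with fibers of dimension $k-1$. The manifold $Q$ is compact, has dimension $d-k$, and has volume $s_d/s_k$ by the coarea formula. Given $\delta>0$, Lemma~\ref{vitali} and compactness provide a covering of $Q$ by finitely many balls, with centers $z_i$ and radii $\varepsilon_i$, such that
\begin{equation}\label{hopf}
\sum_i\omega_{d-k}\,\varepsilon_i^{d-k}\le\frac{s_d}{s_k}+\delta .
\end{equation}
Let $H_i$ be the $k$-dimensional subspace spanned by $\pi^{-1}(z_i)$. If $\pi(x)$ lies in the $i$th ball, a horizontal path of length less than $\varepsilon_i$ joins $x$ to $\pi^{-1}(z_i)$. Hence the tubes $T(H_i,\varepsilon_i)$ cover $S^{d-1}$, and so they cover $B_2^d$. The left-hand side of \eqref{hopf} is the total volume of their bases. Letting $\delta\to0$ and using Lemma~\ref{archimedes}, we get $\gamma(d,k)=\mathfrak m(d,k)$. By \eqref{defm}, $\mathfrak m(d,4)=2/(d-2)$ and $\mathfrak m(16,8)=1/35$.

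For codimension three, start with the tubes $B_i+H_i$ just constructed for $k=4$, and choose a unit vector $u_i\in H_i$ for each $i$. The part of $B_i+H_i$ inside $B_2^d$ lies in the $3$-codimensional cylinder with axis $H_i\cap u_i^\perp$ and base $B_i+[-u_i,u_i]$. This base has volume $2\vol_{d-4}(B_i)$. Thus \eqref{hopf} gives
$$
\gamma(d,3)\le\frac{2s_d}{s_4\,\omega_{d-3}}=\frac{2s_3}{s_4}\,\mathfrak m(d,3)=\frac4\pi\,\mathfrak m(d,3).\qedhere
$$
\end{proof}

\subsection{Cylinders of arbitrary codimension}

The construction in Theorem~\ref{main} needs $d$ to be at least exponentially large in $k$. For the remaining values we can choose the tubes at random, in the manner of Rogers' covering theorem \cite{Rog}. This costs a factor that depends on $d$, but the estimate is uniform in $k$.

\begin{proposition}\label{random}
For $2\le k<d$ we have
$$
\mathfrak m(d,k)\le\gamma(d,k)\le28\,d\log d\cdot\mathfrak m(d,k).
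$$
\end{proposition}

\begin{proof}
Let $\rho=d^{-1/2}$, and let $H$ be a uniformly distributed $k$-dimensional subspace. By \eqref{area} and rotation invariance, a given point of $S^{d-1}$ belongs to $T(H,\rho)$ with probability
$$
\vartheta\ge\frac{s_k\,\omega_{d-k}\,\rho^{d-k}}{s_d}\Big(1-\frac1d\Big)^{(k-2)/2}\ge\frac{\rho^{d-k}}{2\,\mathfrak m(d,k)} .
$$
Put $L=\frac52\,d\log d$. Since $d\ge3$, the sphere has a $(\rho/d)$-net with at most $(3d^{3/2})^d\le e^L$ points. Take $n=\lfloor L/\vartheta\rfloor+1\le2L/\vartheta$ independent copies $H_1,\dots,H_n$ of $H$. The probability that the tubes $T(H_i,\rho)$ miss some point of the net is at most $e^{L-n\vartheta}<1$. So, for some choice of the subspaces, the tubes of radius $\rho(1+1/d)$ cover the sphere. The sum of their cross-sectional volumes is at most
$$
n\,e\,\rho^{d-k}\le4eL\,\mathfrak m(d,k)\le28\,d\log d\cdot\mathfrak m(d,k).\qedhere
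$$
\end{proof}

In particular, if $k/d\to\alpha\in(0,1)$, then $\gamma(d,k)^{1/d}\to\alpha^{\alpha/2}(1-\alpha)^{(1-\alpha)/2}$. On the exponential scale, the constant for the ball is therefore the square root of the general lower bound $1/\binom dk$ of \cite{BL09}.

\subsection{The plank inequality for ellipsoids}

Let us say that the \emph{plank inequality} holds for the pair $(d,k)$ if every covering of an ellipsoid $\mathcal E\subset\R^d$ by $k$-codimensional cylinders satisfies
$$
\sum_i\crv_{\mathcal E}(C_i)\ge1 .
$$
In other words, no covering is cheaper than a single cylinder. As recalled in the introduction, this is true for $k=1$, $2$ and $d-1$.

Its failure for three-dimensional bases, discovered by Kadets \cite{Kad}, can be seen as follows. Choose $n=\lfloor d/3\rfloor$ mutually orthogonal three-dimensional subspaces of $\R^d$. Every point of $B_2^d$ has a projection of norm at most $n^{-1/2}$ on one of them. Hence $n$ tubes of radius $n^{-1/2}$ cover the ball, and
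\begin{equation}\label{kadets}
\gamma(d,d-3)\le\lfloor d/3\rfloor^{-1/2}.
\end{equation}
Our results show that the same decay takes place at the other end of the range, and in every codimension in between.

\begin{theorem}\label{plank}
The plank inequality fails for every pair with $3\le k\le d-3$. More precisely, $\gamma(d,k)\le1/\sqrt2$ for all these pairs, and there are absolute constants $a,b>0$ such that
$$
\frac a{\sqrt d}\le\max_{3\le k\le d-3}\gamma(d,k)\le\frac b{\sqrt d}\qquad\text{for all }d\ge6 .
$$
\end{theorem}

\begin{proof}
Let $3\le k\le d-3$. Repeated use of Lemma~\ref{monotone} gives
\begin{equation}\label{chain}
\gamma(d,k)\le\gamma(d-k+3,3)\le\gamma(6,3)
\end{equation}
and
\begin{equation}\label{chain2}
\gamma(d,k)\le\gamma(k+3,k).
\end{equation}
By \eqref{kadets}, $\gamma(6,3)\le1/\sqrt2$, which proves the first assertion. If $k\le d/2$, the bound $b/\sqrt d$ follows from the first inequality in \eqref{chain} and Corollary~\ref{order}. If $k>d/2$, it follows from \eqref{chain2} and \eqref{kadets}. The lower bound is the case $k=3$ of Corollary~\ref{order}.
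\end{proof}

This leaves only the pairs $(d,d-2)$ with $d\ge5$, that is, cylinders with planar bases. The question in that case is discussed in \cite{AKP,Kad}, and we have not been able to answer it. Our estimates give only $2/(d-2)\le\gamma(d,d-2)\le1$.

\end{document}
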